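# A short probabilistic proof of the degree-seven cubature formula on Wiener space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrucci, Herschell, Litterer and Lyons found an explicit degree-7 cubature formula on $d$-dimensional Wiener space with drift. They prove it by expanding both sides of the cubature identity in symmetrised products of Lie elements and comparing coefficients. We prove the same theorem without either expansion, by comparing the formula with the logarithm of the Brownian signature. The difference is handled by Itô's formula and time reversal. As a by-product, we halve the number of nodes of their general construction.

## 1. The theorem

Let $V$ have basis $\epsilon_0,\epsilon_1,\dots,\epsilon_d$, and identify $\mathbb R^d$ with the span of $\epsilon_1,\dots,\epsilon_d$. The indices $i,j,k,l$ run over $1,\dots,d$. Give $\epsilon_0$ *weight* 2 and every other letter weight 1. The *length* of a word is its number of letters.

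Let $\mathcal T$ be the tensor algebra of $V$ modulo the words of weight at least 8. For $P\in\mathcal T$, write $P_p$ for its component of weight $p$. Superscripts denote coordinates. Put

$$D=\epsilon_0,\qquad Q=\sum_i\epsilon_i\epsilon_i,\qquad H=D+\tfrac12Q .$$

Let $B$ be a standard Brownian motion in $\mathbb R^d$, and let $S$ be the Stratonovich signature of $(t,B(t))$ on $[0,1]$. A *degree-7 cubature formula on Wiener space with drift* is a finitely supported random Lie polynomial $\mathcal L$ such that $\mathbb E\exp\mathcal L=\mathbb ES$ in $\mathcal T$ [LV, FHLL]. A *Gaussian cubature of degree $m$* is a finitely supported random vector with standard Gaussian moments up to order $m$.

The *Eulerian idempotent* is the linear map given by $e(1)=0$ and, for $v_1,\dots,v_n\in V$,

$$e(v_1\cdots v_n)=\sum_{r\ge1}\frac{(-1)^{r-1}}r\sum_{(J_1,\dots,J_r)}v_{J_1}\cdots v_{J_r}.\tag{1}$$

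The inner sum is over ordered partitions of $\{1,\dots,n\}$ into nonempty sets, and $v_J$ is the subword indexed by $J$. The map $e$ preserves weight, and $e(uv)=\frac12[u,v]$ for $u,v\in V$.

For $x,y\in\mathbb R^d$, define $\Phi(x,y)=\Phi_1+\dots+\Phi_6$ by

$$
\begin{aligned}
\Phi_1&=x, & \Phi_2&=D+\tfrac1{\sqrt3}\,e(xy),\\
\Phi_3&=\tfrac12\,e(xQ)+\tfrac1{\sqrt3}\,e(Dy),\qquad & \Phi_4&=\tfrac12\,e(DQ)+\tfrac1{4\sqrt3}\,e(2xyQ+xQy),\\
\Phi_5&=\tfrac1{24}\,e(2xQ^2+QxQ), & \Phi_6&=\tfrac1{24}\,e(2DQ^2+QDQ).
\end{aligned}
$$

**Theorem** ([FHLL, Theorem 2.11]). *Let $(z_i)$, $(z_{ij})$ and $z$ be independent Gaussian cubatures of degrees $7,3,2$ and dimensions $d,d^2,1$, respectively. Put*

$$x=\sum_i z_i\epsilon_i,\qquad y=\sum_i z_{ii}\epsilon_i,\qquad M=\sum_{i,j}z_{ij}\epsilon_i\epsilon_j .$$

*Then*

$$\mathcal L=\Phi(x,y)+\tfrac1{\sqrt6}\,e(M)+\tfrac z{\sqrt6}\,e(Mx)$$

*is a degree-7 cubature formula on $d$-dimensional Wiener space with drift.*

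Writing out $x,y,M,Q$ recovers the formula of [FHLL] term by term. For example, $e(xQy)=\sum_{i,j,k}z_iz_{kk}\,e(\epsilon_i\epsilon_j\epsilon_j\epsilon_k)$. Independence corresponds to their product weights.

### Previous work

Lyons and Victoir [LV] introduced cubature on Wiener space and gave formulae of degrees 3 and 5. Degree 7 was reached by Litterer [Li] for $d\le2$, and by Herschell [He] for $d=3$ with a computer verification. Shinozaki [Sh] used relations among iterated stochastic integrals to give a different, general degree-7 construction, written out for $d=2$. The algorithms of [HT] and [KCF] produce other formulae numerically.

To our knowledge, the only previous proof of the Theorem is the one in [FHLL]. It first expands $\mathbb ES$ in symmetrised products of values of $e$, using a parity theorem and five expansion lemmas, two of them proved in an appendix. It then compares 35 families of coefficients with those of $\mathbb E\exp\mathcal L$, allowing for linear relations among the products.

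### What is new

We prove the Theorem with the same formula and hypotheses, for every $d$, using no lemma from [FHLL]. The core of the proof is the identity

$$\mathbb ES=\mathbb E\exp\big(\Phi(X,Y)+b\big)+\tfrac12\,\Gamma,\qquad \Gamma:=\tfrac16\sum_{i,j,k}e(\epsilon_i\epsilon_j\epsilon_k)^2,\tag{2}$$

in $\mathcal T$. Here $X=B(1)$, $Y$ is a multiple of the time integral of the Brownian bridge, and $b$ is the Lévy area of the bridge.

Since $S=\exp e(S)$ holds pathwise, we can prove (2) by comparing the two exponents. Neither expected exponential has to be evaluated. The Theorem then follows by counting degrees, and each constant in the formula appears as a Brownian moment. Section 4, which is not needed for the Theorem, uses (2) to reduce the number of nodes.

The tools are classical. The decomposition of Lévy area in Lemma 1, and the idea of replacing $b$ by a simpler variable with the same covariance, are used by Davie [Da]; see also [FL, §5] and [Fo, §3]. Expansions of the log-signature in Itô integrals appear, for example, in [EMPW].

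## 2. Standard facts

### The map $e$

We need three properties (see [Re, Chapter 3]), and we recall their short proofs. Let $u^*$ denote $u$ with every word reversed.

* **(E1)** If $g$ is a group-like tensor series, then $e(g)=\log g$.
* **(E2)** $e$ fixes $V$ and kills symmetric tensors of length at least 2.
* **(E3)** If $u$ has length $n$, then $e(u^*)=(-1)^{n-1}e(u)$. In particular, $e(u)=0$ if $u=u^*$ and $n$ is even.

Group-like means that $g$ has constant term 1 and $\Delta g=g\otimes g$, where $\Delta$ is the unshuffle coproduct. The inner sum in (1) applies the $r$-fold coproduct, removes the constant term of each factor, and multiplies the factors. It therefore sends $g$ to $(g-1)^r$, which gives (E1).

Taking $g=\exp(tv)$ gives (E2), because powers span the symmetric tensors. Taking $g=\exp(t_1v_1)\cdots\exp(t_nv_n)$ shows that $e(v_1\cdots v_n)$ is the coefficient of $t_1\cdots t_n$ in $\log g$. Hence (E3) follows from $\log g^{-1}=-\log g$. By the Baker–Campbell–Hausdorff theorem this coefficient is a Lie polynomial, so $\mathcal L$ is one too.

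### The signature

The signature $S(t)$ on $[0,t]$ solves

$$dS=S\circ(dB+D\,dt)=S\,(dB+H\,dt),\qquad S(0)=1,\tag{3}$$

where the second form is in the Itô sense. It is group-like, since Stratonovich integrals obey the ordinary product rule. So (E1) gives $S=\exp e(S)$. From now on we work in $\mathcal T$. All random variables below have moments of every order.

For a word $w=i_1\dots i_n$ in $1,\dots,d$, let $I^w(t)$ be the iterated Itô integral of $B$ on $[0,t]$, with $I^\emptyset=1$. Put $I_n(t)=\sum_{|w|=n}I^w(t)\,\epsilon_{i_1}\cdots\epsilon_{i_n}$. We omit $t$ when $t=1$.

By the Itô isometry, iterated integrals of different orders with deterministic integrands are orthogonal, and

$$\mathbb E[I^wI^{w'}]=\delta_{ww'}/|w|!\,.\tag{4}$$

We also have

$$\mathbb E[I^wS]=\sum_{a_0,\dots,a_n\ge0}\frac{H^{a_0}\epsilon_{i_1}H^{a_1}\cdots\epsilon_{i_n}H^{a_n}}{(n+a_0+\dots+a_n)!}.\tag{5}$$

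Indeed, by (3) and Itô's product rule, the functions $f_w(t)=\mathbb E[I^w(t)S(t)]$ satisfy $f_\emptyset'=f_\emptyset H$ and $f_{wi}'=f_{wi}H+f_w\epsilon_i$. The right side of (5), with $t^{n+a_0+\dots+a_n}$ inserted in each term, satisfies the same equations and initial conditions.

We use (5) only for $n\le2$. The case $n=0$ is the formula $\mathbb ES=\exp H$ of Fawcett and Lyons–Victoir [LV, Proposition 4.10].

## 3. Proof of the Theorem

Define

$$X=B(1),\qquad Y=\sqrt3\int_0^1(2t-1)\,dB(t),\qquad A=e(I_2),\qquad b=A-\tfrac1{\sqrt3}\,e(XY).$$

The vectors $X$ and $Y$ are independent standard Gaussians. The Lévy area $A$ is the antisymmetric part of $I_2$. Since $X^iX^j=I^{ij}+I^{ji}+\delta_{ij}$, we have

$$I^{ij}=\tfrac12(X^iX^j-\delta_{ij})+\tfrac1{2\sqrt3}(X^iY^j-X^jY^i)+b^{ij}.\tag{6}$$

Let $\alpha_1,\dots,\alpha_m$ be the increments of $B$ on the uniform partition of $[0,1]$. In $L^2$, as $m\to\infty$,

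$$I_n=\lim\sum_{r_1<\dots<r_n}\alpha_{r_1}\cdots\alpha_{r_n},\qquad Y=\sqrt3\,\lim\sum_r\frac{2r-1-m}m\,\alpha_r .\tag{7}$$

We use two transformations that preserve Wiener measure.

* *Reflection*, $B\mapsto-B$, sends $(X,Y,b)$ to $(-X,-Y,b)$ and $S_p$ to $(-1)^pS_p$.
* *Time reversal*, $B(t)\mapsto B(1)-B(1-t)$, reverses the order of the increments. By (7), it fixes $X$, negates $Y$, and sends $I_n$ to $I_n^*$. By (E3), it negates $A$ and $b$, and fixes $e(I_3)$.

**Lemma 1.** *The pair $(Y,b)$ is independent of $X$. It has the same joint moments up to order 3 as $\big(y,e(M)/\sqrt6\big)$.*

*Proof.* Write $\alpha_r=\gamma_r+X/m$. The $\gamma_r$ are the increments of the bridge $B(t)-tX$, which is independent of $X$. The sum for $Y$ in (7) is unchanged when $\alpha_r$ is replaced by $\gamma_r$, and

$$\sum_{r<s}e(\alpha_r\alpha_s)=\sum_{r<s}e(\gamma_r\gamma_s)+e\Big(X\sum_r\frac{2r-1-m}m\,\gamma_r\Big).$$

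So $b=\lim\sum_{r<s}e(\gamma_r\gamma_s)$. Thus $Y$ and $b$ are functions of the bridge, which proves independence.

The odd moments of $(Y,b)$ vanish by time reversal, and $Y$ is uncorrelated with $b$ by reflection. Put $C=\sum_{i,j}e(\epsilon_i\epsilon_j)\otimes e(\epsilon_i\epsilon_j)$. By (4), $A$ has covariance $C/2$. The term $e(XY)/\sqrt3$ has covariance $C/3$, and it is uncorrelated with $b$ because $X$ is centred and independent of $(Y,b)$. Hence $b$ has covariance $C/6$.

The pair $(y,e(M)/\sqrt6)$ is linear in $(z_{ij})$, so its first and third moments vanish. Its components have covariances $\mathrm{Id}$ and $C/6$. They are uncorrelated because $e(\epsilon_i\epsilon_i)=0$. ∎

Now split the log-signature as

$$e(S)=K+R,\qquad K:=\Phi(X,Y)+b .$$

Write $P\perp P'$ if every coordinate of $P$ is orthogonal in $L^2$ to every coordinate of $P'$.

**Lemma 2.** *We have $R_1=R_2=0$ and $R_3=e(I_3)$. Moreover,*

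$$R_3\perp X,\ Y,\ XA,\ XXX;\qquad R_4\perp1,\ I_2;\qquad R_5\perp X;\qquad R_6\perp1 .$$

*Proof.* **Weights 1 and 2.** By (3), $S_1(t)=B(t)$ and $S_2(t)=I_2(t)+tH$. Since $e(Q)=0$, we get $e(S_1)=X=K_1$ and $e(S_2)=A+D=K_2$.

**Weight 3.** We have $\int_0^1t\,dB=\frac12X+\frac1{2\sqrt3}Y$ and $\int_0^1B\,dt=\frac12X-\frac1{2\sqrt3}Y$. So (3) gives

$$S_3=\int_0^1S_2(t)\,dB+\int_0^1S_1(t)H\,dt=I_3+\tfrac12(HX+XH)+\tfrac1{2\sqrt3}(HY-YH).$$

By (E3), $e(HX+XH)=e(XQ)$ and $e(HY-YH)=2e(DY)$. Hence $e(S_3)=e(I_3)+K_3$.

Being a triple Itô integral, $R_3=e(I_3)$ is orthogonal to $X$ and $Y$. It is orthogonal to $XA$ because time reversal fixes $R_3$ and negates $XA$. Finally, for $v\in\mathbb R^d$, Itô's formula gives

$$\langle v,X\rangle^3=6\sum_{i,j,k}v^iv^jv^kI^{ijk}+3|v|^2\langle v,X\rangle .$$

So $\mathbb E[\langle v,X\rangle^3R_3]=e(vvv)=0$ by (4) and (E2). Such cubes span the homogeneous cubic polynomials in $X$, so $R_3\perp XXX$.

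**Weight 4.** By (5), (E2) and (E3),

$$\mathbb E\,e(S_4)=\tfrac12e(H^2)=\tfrac12e(DQ)=\mathbb EK_4 .$$

Next, let $u=D\epsilon_i\epsilon_j+\epsilon_iD\epsilon_j+\epsilon_i\epsilon_jD$. The tensor $u+u^*$ is symmetric and $e(u^*)=e(u)$, so $e(u)=0$. Therefore (5) gives

$$\mathbb E[I^{ij}e(S_4)]=\tfrac16e(H\epsilon_i\epsilon_j+\epsilon_iH\epsilon_j+\epsilon_i\epsilon_jH)=\tfrac1{12}e(Q\epsilon_i\epsilon_j+\epsilon_iQ\epsilon_j+\epsilon_i\epsilon_jQ).$$

By (6) and Lemma 1, $\mathbb E[I^{ij}X^kY^l]=\frac1{2\sqrt3}(\delta_{ik}\delta_{jl}-\delta_{jk}\delta_{il})$. Hence

$$\mathbb E[I^{ij}K_4]=\tfrac1{24}e(2\epsilon_i\epsilon_jQ+\epsilon_iQ\epsilon_j-2\epsilon_j\epsilon_iQ-\epsilon_jQ\epsilon_i).$$

Reversing the last two terms by (E3) shows that these two expectations agree.

**Weights 5 and 6.** Let $v\in V$. In $(v+\frac12Q)^3$, the part of length 3 is symmetric, and the parts of lengths 4 and 6 are fixed by reversal. So $e$ kills all but the part of length 5, and

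$$\tfrac16\,e\big((v+\tfrac12Q)^3\big)=\tfrac1{24}\,e(2vQ^2+QvQ).$$

By (5), $\mathbb ES_6=\frac16H^3$ and $\mathbb E[X^iS_5]=\frac16(\epsilon_iH^2+H\epsilon_iH+H^2\epsilon_i)$. Taking $v=D$ therefore gives $\mathbb E\,e(S_6)=K_6$. Taking $v=D+t\epsilon_i$ and differentiating at $t=0$ gives $\mathbb E[X^ie(S_5)]=\mathbb E[X^iK_5]$. ∎

**Proof of (2).** The difference $S-\exp K=\exp(K+R)-\exp K$ is a linear combination of products of the $K_p$ and $R_p$. Each product contains at least one factor $R_p$, where $p\ge3$.

Reflection multiplies $K_p$ and $R_p$ by $(-1)^p$, so products of odd weight have mean zero. This leaves weights 4 and 6.

Consider such a product with exactly one factor $R_p$. Its coordinates are sums of terms, each a coordinate of $R_p$ times a product of coordinates of the other factors. Recall that $K_1=X$, that $K_2=D+A$, and that $K_3$ is linear in $(X,Y)$. The possibilities are as follows.

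| Factor | Total weight of the other factors | Their coordinate products lie in the span of the coordinates of |
|---|---|---|
| $R_3$ | 1 or 3 | $X,\ Y,\ XA,\ XXX$ |
| $R_4$ | 0 or 2 | $1,\ I_2$ |
| $R_5$ | 1 | $X$ |
| $R_6$ | 0 | $1$ |

The second row uses $X^iX^j=I^{ij}+I^{ji}+\delta_{ij}$. By Lemma 2, all these products have mean zero.

The only remaining term is $\frac12R_3^2$, and $\mathbb ER_3^2=\Gamma$ by (4). ∎

**Proof of the Theorem.** Put $\beta=e(M)/\sqrt6$, $\widetilde K=\Phi(x,y)+\beta$ and $c=e(Mx)/\sqrt6$, so that $\mathcal L=\widetilde K+zc$.

Each term of $\widetilde K$ has positive weight, degree at most 1 in $x$, and degree at most 1 in $(y,\beta)$. The terms involving $y$ or $\beta$ have weight at least 2. So in $\mathcal T$, $\exp\widetilde K$ is a polynomial of degree at most 7 in $x$ and at most 3 in $(y,\beta)$.

The vector $x$ is independent of $(y,\beta)$ and has the moments of $X$ up to order 7. Lemma 1 therefore gives

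$$\mathbb E\exp\widetilde K=\mathbb E\exp K.\tag{8}$$

Since $c$ has weight 3,

$$\exp\mathcal L=\exp\widetilde K+zP+z^2\Big(\tfrac12c^2+\tfrac16(xc^2+cxc+c^2x)\Big),$$

where $P$ depends only on $x$ and $M$. The variable $z$ is independent of $(x,M)$, with $\mathbb Ez=0$ and $\mathbb Ez^2=1$. The expression $xc^2+cxc+c^2x$ is homogeneous cubic in $x$, so it has mean zero.

The variables $z_{ij}z_k$ are orthonormal, so $\mathbb Ec^2=\Gamma$. By (8) and (2),

$$\mathbb E\exp\mathcal L=\mathbb E\exp K+\tfrac12\Gamma=\mathbb ES .\qquad∎$$

## 4. A by-product: half as many nodes

Suppose the Gaussian cubature $x$ has $N$ nodes. With the usual auxiliary rules, the Theorem uses $4d^2N$ nodes, and the refinement [FHLL, Corollary 2.14] uses $2d(d+1)N$. Identity (2) lets us dispense with the variable $z$.

**Corollary.** *There is an explicit degree-7 cubature formula on $d$-dimensional Wiener space with drift with at most $d(d+1)N$ nodes.*

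*Proof.* Put $n=d(d+1)/2$. Let $u_1,\dots,u_n$ list the pairs $(\epsilon_i,0)$ and the pairs $(0,e(\epsilon_i\epsilon_j)/\sqrt3)$ with $i<j$. Let $a$ be uniform on $\{1,\dots,n\}$ and let $\sigma$ be a uniform sign, with $x,a,\sigma$ independent.

The $n-1$ variables $\sqrt2\cos\big(\pi r(a-\frac12)/n\big)$, $1\le r<n$, are centred and orthonormal. Label $n-d$ of them as $h_{ij}$, $i<j$. Redefine

$$(y,\beta)=\sigma\sqrt n\,u_a,\qquad \widetilde K=\Phi(x,y)+\beta,\qquad c=\tfrac16\sum_{i<j}h_{ij}\,[[\epsilon_i,\epsilon_j],x].$$

The Lie polynomial $\widetilde K+c$ takes at most $2nN$ values. The pair $(y,\beta)$ is independent of $x$ and has the moments found in Lemma 1, so (8) still holds.

Put $T_{ijk}=[[\epsilon_i,\epsilon_j],\epsilon_k]$. Formula (1) gives $6e(\epsilon_i\epsilon_j\epsilon_k)=T_{ijk}-T_{jki}$. By the Jacobi identity, the square of this is $2T_{ijk}^2+2T_{jki}^2-T_{kij}^2$. Summing gives

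$$\Gamma=\tfrac1{72}\sum_{i,j,k}T_{ijk}^2=\mathbb Ec^2 .$$

As before, the terms of $\exp(\widetilde K+c)$ with two factors $c$ therefore have total mean $\frac12\Gamma$.

The terms with one factor $c$ have degree at most 2 in $(y,\beta)$, and all have mean zero:

* In degree 0, this follows from $\mathbb E[c\mid x]=0$.
* In degree 1, the terms are odd in $\sigma$.
* In degree 2, the weight bound forces the other factors to be two copies of $e(xy)/\sqrt3+\beta$. For each $a$, either $y=0$ or $\beta=0$. The product is thus homogeneous of degree 1 or 3 in $x$.

So $\mathbb E\exp(\widetilde K+c)=\mathbb E\exp K+\frac12\Gamma=\mathbb ES$. ∎

For $d=3$ and the 27-node Gaussian rule used in [FHLL], this gives 324 nodes in place of 648. For $d=2$, the special 48-node formula listed there remains smaller than ours.
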